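\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Exp}[1]{\mathbb{E}[#1]}

\begin{document}

\title{A Short Induction for Secretary Matching on Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the secretary problem for edge-weighted bipartite
  matching: one side of the graph is known, and the vertices of the
  other side arrive in random order, each to be matched or discarded
  on arrival. Korula and P\'al \cite{KP} proved that an algorithm which
  sets prices from a greedy matching on a sample is $8$-competitive.

  We prove their theorem by deleting the heaviest edge and applying
  induction. The argument conditions on a single coin toss and ends
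  with one linear calculation. With no additional work it gives the
  tight ratio $3+2\sqrt2\approx5.83$ of Kaplan, Naori and Raz
  \cite{KNR}, for every order of the vertices that follow the sample.
  It also extends to hypergraphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a secretary problem, weighted elements are shown to an algorithm in
random order, and each must be kept or discarded before the next is
shown. The elements kept must form a feasible set. An algorithm is
\emph{$\alpha$-competitive} if the expected weight of this set is at
least $1/\alpha$ times that of the best feasible set. Babaioff,
Immorlica and Kleinberg \cite{BIK} posed the problem for matroids, and
Dimitrov and Plaxton \cite{DP} obtained a ratio of $16$ for transversal
matroids. The optimal ratio $e$ has recently been reached for all
matroids \cite{ABHHMS}.

Matchings with weights on edges lie outside the matroid setting. Think
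of a seller with a set $R$ of advertising \emph{slots}, and a set $L$
of customers who each want one slot but value different slots
differently. The values are nonnegative weights $w$ on the edges of a
bipartite graph $G(L\cup R,E)$. The seller starts out knowing only $R$
and $|L|$. The vertices of $L$ come in uniformly random order; each
discloses its weighted edges, and is either given a free slot or turned
away for good. Korula and P\'al \cite{KP} call this Bipartite
Vertex-at-a-time Matching (BVM). Their main theorem is that an
algorithm {\sc SampleAndPrice}, adapted from \cite{DP}, is
$8$-competitive. More precisely, with sampling probability $p$ it earns
in expectation at least $p(1-p)/2$ times the optimum.

The proof in \cite{KP} couples the algorithm to an offline process that
tosses coins while scanning the edges. It bounds the weights of three
edge sets in turn, the last by an extremal argument about two series.
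Kaplan, Naori and Raz \cite{KNR} improved the bound to $p(1-p)/(1+p)$,
and showed that the resulting ratio $3+2\sqrt2$ is tight for this
algorithm. Their bound is \emph{order-oblivious} in the sense of
\cite{AKW}: the vertices after the sample may come in any order. They
define a random coloring process on a directed line graph, identify its
active nodes with edges of greedy matchings, compare the algorithm with
the greedy matching on the sample, and separately compare that matching
with the optimum.

Kesselheim, Radke, T\"onnis and V\"ocking \cite{KRTV} achieved the
asymptotically optimal ratio $e$ with a different algorithm, which
recomputes an optimal matching at each arrival. Their proof is the
shortest earlier one that we know of for a ratio of $8$ or better. It
bounds the optimum on a random prefix, averages over the last vertex of
the prefix, and exposes the permutation backwards to show that the
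desired slot is free with good conditional probability. A telescoping
product and a harmonic sum then give the ratio.

\subsection{Results and Outline}

In Section~\ref{sec:BVM} we prove the order-oblivious bound
$p(1-p)/(1+p)$ for {\sc SampleAndPrice}, which implies the bound of
\cite{KP} for every $p$. The algorithm and the bound are known; our
contribution is the proof.

For $p=1/2$, the idea is as follows. Let $(l,r)$ be the heaviest edge,
and scale its weight to $1$. If $l$ is sampled, then nobody can afford
$r$, so we delete both vertices, and the optimum drops by at most $2$.
Otherwise we delete only $l$, and the optimum drops by at most $1$. In
this second case $l$ takes $r$ if nobody else asks for it, which has
probability at least $1/2$. On average, we gain at least $1/4$ while
the optimum drops by at most $3/2$, and the ratio is $6$.

The induction thus compares the algorithm directly with the optimum.
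All three proofs above go through an estimate for the weight of a
matching on a random subgraph. We need no such estimate, nor even the
fact that the greedy matching is a $2$-approximation. There is also no
auxiliary random process, no conditioning on a history, and no series
to sum.

Several ingredients are borrowed. Examining the sample from the
heaviest edge downwards is the method of \cite{KP}, and
Lemma~\ref{lem:empty} is an inductive form of their observation that
one coin toss can close a slot to all lighter edges. Crediting each
slot with the lightest offer it receives comes from \cite{KNR}.
Removing the heaviest element is a standard way to analyze offline
greedy algorithms, and is also used, for another purpose, in
\cite{ABHHMS}. What we have not found elsewhere is the use of this
induction on the competitive guarantee itself.

In Section~\ref{sec:hypergraphs} we apply the same induction to
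customers who want bundles of at most $d$ slots. This gives the
$O(d^2)$ ratio of \cite{KP}, with $2d(2d+1)$ in place of their
$12d(d+1)$. Neither section uses any outside result.

\section{Bipartite Vertex-at-a-time Matching}
\label{sec:BVM}

We first describe and analyze the offers that the vertices make once
the sample is fixed, and then state the online algorithm. Write
$\opt(G)$ for the maximum weight of a matching in $G$. As in
\cite{KNR}, all comparisons between edges use one strict order that
refines the order by weight and does not depend on the
arrivals.\footnote{For example, break ties by the names of the
  endpoints. If the vertices of $L$ have no names, give them
  independent uniform labels from $[0,1]$ as they arrive, and condition
  on the labels.}
{\sc Greedy} is the offline algorithm that takes the heaviest edge,
deletes its endpoints, and repeats.

Fix $p\in[0,1]$, and let the \emph{sample} $L'$ contain each vertex of
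$L$ independently with probability $p$. Let $M_1$ be the matching found
by {\sc Greedy} on $G[L'\cup R]$. An edge at a slot $s\in R$
\emph{beats the price} of $s$ if it is heavier than the edge of $M_1$
at $s$, or if $M_1$ has no edge there. The \emph{bid} of a vertex of
$L-L'$ is the heaviest of its edges that beat the price of their slot;
if there is none, it does not bid.

Let $B(G)$ be the set of bids. For a graph $H$ obtained from $G$ by
deleting vertices, define $B(H)$ by applying the same rules to $H$,
with the remaining vertices of $L'$ as the sample.

\begin{prop}\label{prop:delete}
  If $e=(l,r)$ is the heaviest edge of $G$, then
  \[
    B(G)=\begin{cases}
      B(G-l-r) & \text{if } l\in L',\\
      B(G-l)\cup\{e\} & \text{if } l\notin L'.
    \end{cases}
  \]
\end{prop}
\begin{proof}
  If $l\in L'$, {\sc Greedy} takes $e$ and continues as it would in
  $G-l-r$. Then $l$ does not bid, no edge beats the price of $r$, and
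  the other slots are priced as in $G-l-r$. If $l\notin L'$, then $l$
  affects no price, hence no other bid, and its own bid is $e$.
\end{proof}

Neither smaller graph contains $l$, so their bids are independent of
whether $l\in L'$. Both lemmas below are proved by induction on the
number of edges. They are trivial when there are no edges; otherwise,
$e=(l,r)$ denotes the heaviest one.

\begin{lemma}\label{lem:empty}
  Each slot $s$ receives no bid with probability at least $p$.
\end{lemma}
\begin{proof}
  If $s=r$, it receives no bid whenever $l\in L'$. If $s\ne r$,
  condition on whether $l\in L'$. The bids at $s$ are then those it
  receives in $G-l-r$ or in $G-l$, and induction applies.
\end{proof}

Let $V(G)$ be the sum, over the slots that receive a bid, of the weight
of the \emph{lightest} bid received.

\begin{lemma}\label{lem:value}
  $\Exp{V(G)}\ge c\cdot\opt(G)$, where $c=\frac{p(1-p)}{1+p}$.
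\end{lemma}
\begin{proof}
  We use Proposition~\ref{prop:delete}. If $l\in L'$, then
  $V(G)=V(G-l-r)$. If $l\notin L'$, the extra bid $e$ is the lightest
  at $r$ exactly when it is the only one. So $V(G)$ equals $V(G-l)$,
  plus $w(e)$ if $r$ receives no bid in $G-l$. By
  Lemma~\ref{lem:empty} for $G-l$,
  \[
    \Exp{V(G)}\;\ge\;p\,\Exp{V(G-l-r)}+(1-p)\,\Exp{V(G-l)}+p(1-p)\,w(e).
  \]
  Deleting a vertex removes at most one edge from a matching, and so
  lowers the optimum by at most $w(e)$. By induction,
  \begin{align*}
    \Exp{V(G)}
    &\ge pc\bigl(\opt(G)-2w(e)\bigr)+(1-p)c\bigl(\opt(G)-w(e)\bigr)
       +p(1-p)\,w(e)\\
    &= c\cdot\opt(G)+\bigl(p(1-p)-c(1+p)\bigr)w(e)
     \;=\;c\cdot\opt(G).\qedhere
  \end{align*}
\end{proof}

In our terminology, the algorithm of \cite{KP} is the following.

\begin{center}
\fbox{\begin{tabular}{l}
  \underline{{\sc SampleAndPrice}$(|L|,R)$}:\\[2pt]
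  Draw $k$ from the binomial distribution with parameters $|L|$ and $p$.\\
  Reject the first $k$ arrivals, and call this set $L'$.\\
  Compute $M_1$ by running {\sc Greedy} on $G[L'\cup R]$.\\
  Start with an empty matching $M$. For each later arrival:\\
  \qquad If it has a bid whose slot is free in $M$, add the bid to $M$.
\end{tabular}}
\end{center}

With $n=|L|$, a given set of $j$ vertices is chosen as $L'$ with
probability $\binom nj p^j(1-p)^{n-j}/\binom nj=p^j(1-p)^{n-j}$, so the
sample has the distribution assumed above. Every slot that receives a
bid accepts one. Hence $w(M)\ge V(G)$ in whatever order the bids come,
and Lemma~\ref{lem:value} gives the main theorem.

\begin{theorem}\label{thm:BVM}
  For the BVM problem, {\sc SampleAndPrice} satisfies
  \[
    \Exp{w(M)}\;\ge\;\frac{p(1-p)}{1+p}\,\opt(G)
    \;\ge\;\frac{p(1-p)}{2}\,\opt(G),
  \]
  even if an adversary who has seen $L'$ orders the remaining vertices.
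  In particular, it is $6$-competitive (hence $8$-competitive) for
  $p=1/2$, and $(3+2\sqrt2)$-competitive for $p=\sqrt2-1$.
\end{theorem}

\section{Matchings in Hypergraphs}
\label{sec:hypergraphs}

In the Hypergraph Vertex-at-a-time Matching (HVM) problem of \cite{KP},
an edge consists of one vertex of $L$ and at most $d$ slots, and a
matching is a set of disjoint edges. {\sc SampleAndPrice} changes in
two ways: a bid must beat the price of all its slots, and it is
accepted only if all of them are free.

Deleting a vertex deletes every edge that contains it. Let $e$ be the
heaviest edge, let $l$ be its vertex in $L$, and let $G_e$ be $G$ with
all vertices of $e$ deleted. Proposition~\ref{prop:delete} and
Lemma~\ref{lem:empty} hold with the same proofs, with $G_e$ in place of
$G-l-r$ and the slots of $e$ in place of $r$. It remains to generalize
$V$. Let $X(s)$ be the total weight of the bids containing slot $s$
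other than the lightest one, and put
\[
  V(G)=w(B(G))-\sum_{s\in R}X(s).
\]
For bipartite graphs this agrees with the earlier definition.

\begin{prop}\label{prop:charge}
  $w(M)\ge V(G)$ for every order of $L-L'$.
\end{prop}
\begin{proof}
  Charge each rejected bid to a slot that it shares with an accepted
  bid. If anything is charged to $s$, then one of the bids containing
  $s$ was accepted, so the total charge to $s$ is at most $X(s)$.
\end{proof}

\begin{lemma}\label{lem:HVM}
  If $p=1-\frac1{2d}$, then $\Exp{V(G)}\ge c\cdot\opt(G)$, where
  $c=\frac1{2d(2d+1)}$.
\end{lemma}
\begin{proof}
  Use induction on the number of edges, the empty case being trivial.
  If $l\in L'$, then $V(G)=V(G_e)$. If $l\notin L'$, then
  $V(G)=V(G-l)+(1-N)w(e)$, where $N$ counts the slots of $e$ that
  receive a bid in $G-l$. Lemma~\ref{lem:empty} gives
  $\Exp{N}\le d(1-p)=1/2$. As each deleted vertex lowers the optimum by
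  at most $w(e)$,
  \begin{align*}
    \Exp{V(G)}
    &\ge pc\bigl(\opt(G)-(d+1)w(e)\bigr)+(1-p)c\bigl(\opt(G)-w(e)\bigr)
       +\tfrac{1-p}{2}\,w(e)\\
    &= c\cdot\opt(G)+\Bigl(\tfrac1{4d}-c\bigl(d+\tfrac12\bigr)\Bigr)w(e)
     \;=\;c\cdot\opt(G).\qedhere
  \end{align*}
\end{proof}

Combining Proposition~\ref{prop:charge} and Lemma~\ref{lem:HVM} gives
the hypergraph theorem.

\begin{theorem}\label{thm:HVM}
  With $p=1-\frac1{2d}$, {\sc SampleAndPrice} is
  $2d(2d+1)$-competitive for the HVM problem, even if an adversary who
  has seen $L'$ orders the remaining vertices.
\end{theorem}

\section{Conclusions and Open Problems}

Both theorems follow from the way the bids change when the heaviest
edge is removed. Our argument leaves the following questions
unanswered.
\begin{itemize}
\item The ratio $e$ of \cite{KRTV} is out of reach for
  {\sc SampleAndPrice}, by the tightness result of \cite{KNR}. Can some
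  $e$-competitive algorithm for BVM be analyzed by an equally short
  induction on the edges?

\item Korula and P\'al ask about prices taken from an optimal matching
  on the sample. Proposition~\ref{prop:delete} relies on the heaviest
  sampled edge being matched. Is there a useful substitute for such
  prices?

\item For HVM, a ratio of $O(d)$ is possible when the whole order is
  random \cite{KRTV,MSV}. Is it possible when an adversary orders the
  vertices after the sample?
\end{itemize}

\end{document}
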